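\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\medskip\noindent{\it Remark:\/}}{\medskip}

\begin{document}

\title[An explicit hyperbolic quintic in $\PP^3$]{An explicit hyperbolic
quintic surface in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge5$ we write down an equation with integer coefficients of a
smooth Kobayashi-hyperbolic surface of degree $d$ in $\PP^3$. Degree 5 is the
least possible. The surfaces are $p$-adically small deformations of a union
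of $d$ planes. A non-archimedean form of the non-percolation method shows
that they contain no rational or elliptic curves, and hyperbolicity follows
from the recent theorem of Guo, Hou and Xie on entire curves in surfaces of
general type.
\end{abstract}

\maketitle

\section{Introduction}

By Brody's theorem \cite{Br}, a compact complex manifold is
Kobayashi-hyperbolic exactly when it admits no non-constant holomorphic map
from $\C$. Surfaces of degree at most 4 in $\PP^3$ contain rational or
elliptic curves and are not hyperbolic, whereas a very general surface of
degree $d\ge5$ contains no such curves (Xu \cite{Xu}). Kobayashi's conjecture
that generic surfaces of high degree are hyperbolic was proved, with
decreasing degree bounds, in \cite{MQ,DE,Pa}; see also \cite{XZ}. Very
recently Guo, Hou and Xie \cite{GHX} obtained hyperbolicity on a non-empty
Zariski open set for every $d\ge5$. They deduced it from the following
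result, in which rational and elliptic refer to the genus of the
normalization.

\begin{thm}[{\cite[Theorem 1.1]{GHX}}]\label{ghx}
The image of a non-constant holomorphic map from $\C$ to a smooth projective
surface of general type lies in a rational or elliptic curve.
\end{thm}

The Zariski open set is not described, so these results do not tell us that
any given surface over $\Q$ is hyperbolic. The construction of examples has
its own history. Duval and Fujimoto found hyperbolic octics (see \cite{Fu}).
Shiffman and Zaidenberg \cite{SZ} introduced hyperbolic non-percolation and
applied it to small deformations of 15 planes and of a singular abelian
octic. With this method Duval \cite{Du} reached degree 6, and Ciliberto and
Zaidenberg \cite{CZ} every degree $\ge6$. These deformation arguments rest
on compactness and do not say how small the parameters must be. As far as we
know, no equation over $\overline\Q$ of a hyperbolic surface of degree less
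than 8 has been given.

Here we give such equations in all possible degrees. Fix $d\ge5$, a prime
$p\ge d$ and a prime $q$ not dividing $dp$; for quintics one can take $p=5$,
$q=2$. Put
$$N=1000,\quad E=\binom d2,\quad T_0=N^{E+1},\quad
L_j=w_0+jw_1+j^2w_2+j^3w_3\quad(1\le j\le d).$$
List the two-element subsets of $\{1,\dots,d\}$ lexicographically as
$I_1,\dots,I_E$, and let $a_r<b_r<c_r$ be the three smallest indices outside
$I_r$. Define
\begin{align}
R_r&=p^{-6N^r}\bigl(L_{b_r}-p^{N^r}L_{a_r}\bigr)
\bigl(L_{c_r}-p^{2N^r}L_{a_r}\bigr)\prod_{j\notin I_r}L_j\,,\notag\\
S&=w_3^d+\frac pq\,(w_0^d+w_1^d+w_2^d+w_3^d)+\sum_{r=1}^ER_r\,,\label{S}\\
F&=q\,\bigl(L_1\cdots L_d+p^{T_0}S\bigr),\qquad M=q\,p^{T_0+1}.\notag
\end{align}
The form $F$ has integer coefficients.

\begin{thm}\label{main}
For every $d\ge5$ the surface $\{F=0\}\subset\PP^3$ is smooth and hyperbolic.
The same holds for
\begin{itemize}
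\item[(i)] every surface given by an integer form of degree $d$ congruent to
$F$ modulo $M$;
\item[(ii)] the surface $\{L_1\cdots L_d+tS=0\}$, for every transcendental
$t\in\C$.
\end{itemize}
\end{thm}

Thus one direction of deformation serves for all surfaces at once. If $F_0$
is any integer form of degree $d$, then $\{F_0+tF=0\}$ is hyperbolic for
$t=1/(nM)$, $n=1,2,\dots$. Complex $F_0$ and $t$ are discussed in
\S\ref{any}.

By Theorem \ref{ghx} it suffices to exclude curves of genus $\le1$. This is
an algebraic question, so we may measure smallness $p$-adically, where the
estimates are exact. We prove that
\begin{itemize}
\item non-percolation leaves no such curve if $d\ge6$, and leaves only Tate
curves if $d=5$ (\S\ref{planes});
\item on a Tate curve in the quintic, the valuation of a suitable linear form
would have to violate concavity (\S\ref{five}).
\end{itemize}
The first step follows \cite{SZ} and uses Duval's idea \cite{Du} of pushing
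the base points of the pencil towards the triple points, one double line
after another. The use of reductions of analytic curves goes back to
Berkovich \cite{Be} and Cherry \cite{Ch}. The second step is the main new
point. Its piecewise linear paths resemble the broken lines of
\cite{GHK}, though we use no result from that theory. Both steps are
independent of the preprint \cite{GHX}, on which we rely for the passage to
entire curves. We obtain nothing in higher dimension, where the analogue of
Theorem \ref{ghx} is not available to us; see \cite{GHX2} for results on
almost every hypersurface.

\section{Deformation of $d$ planes}\label{planes}

Let $K$ be an algebraically closed field, of any characteristic, complete for
a non-trivial real valuation $v$. Points of $\PP^3(K)$ are represented by
vectors with $\min_l v(w_l)=0$. In this section and the next,
$L_1,\dots,L_d$ are any linear forms with integral coefficients, every four
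of which have unit determinant, and $S$ is a form of degree $d$. We keep
$N$, $E$, $T_0$ and set
$$\De=6N^E,\qquad\ep=6/N.$$

Number the double lines $\ell_{ij}=\{L_i=L_j=0\}$ from 1 to $E$. The zeros of
$S$ on the $r$-th line are the {\it base points of rank $r$}. For a base
point $a\in\ell_{ij}$ there is at most one further index $k$ with
$v(L_k(a))>0$. We then say that $a$ {\it belongs to the triple\/}
$\{i,j,k\}$ and has {\it depth\/} $\de(a)=v(L_k(a))$. We assume:
\begin{itemize}
\item[(H1)] The coefficients of $S$ have valuation $\ge-\De$, and $S$ has
valuation 0 at each triple point $\{L_i=L_j=L_k=0\}$.
\item[(H2)] Each base point of rank $r$ is a simple zero on its line, belongs
to a triple, and has depth in $\{N^r,2N^r,\dots,6N^r\}$. At most two base
points of a line belong to the same triple, and their depths differ.
\item[(H3)] If $d=5$, the five depths on each line are distinct.
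\end{itemize}

\begin{thm}\label{crit}
Let $d\ge5$, assume {\rm(H1)--(H3)}, and let $t\in K^*$ with $T:=v(t)\ge T_0$.
Then every morphism from a smooth projective curve of genus $\le1$ to
$$G_t=\{L_1\cdots L_d+tS=0\}$$
is constant.
\end{thm}

\noindent{\sc Proof of Theorem \ref{main}, assuming Theorem \ref{crit}.}
Extend the $p$-adic valuation, with $v(p)=1$, to a real valuation of $\C$,
and let $K$ be the completion. In case (ii) choose the extension with
$v(t)=T_0$. The Vandermonde determinants of the $L_j$ are units since
$p\ge d$. Each surface in the theorem is a $G_t$ with $v(t)=T_0$ and
\begin{equation}\label{S0}
S=w_3^d+S_1+\textstyle\sum_rR_r\,,
\end{equation}
where the coefficients of $S_1$ have positive valuation. At a triple point,
$w_3$ is a unit and all $R_r$ vanish. This gives (H1).

On the line indexed by $I_r$, all $R_{r'}$ with $r'\ne r$ vanish. For
$k\notin I_r$, use the coordinate $Y=L_k/L_n$ on this line, where
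$n\notin I_r\cup\{k\}$. The descending part of the Newton polygon of
$S/L_n^d$ starts at $(0,0)$, and its other vertices are
\begin{align*}
&(1,-5N^r),\ (2,-6N^r)&&\text{if }k=b_r,\\
&(1,-4N^r),\ (2,-6N^r)&&\text{if }k=c_r,\\
&(1,-6N^r)&&\text{otherwise.}
\end{align*}
The depths are therefore $5N^r,N^r$; $4N^r,2N^r$; and $6N^r$, respectively.
This accounts for all $d$ zeros and gives (H2) and (H3). So our surfaces
contain no rational or elliptic curves.

The surfaces in (i) reduce modulo $q$ to the Fermat surface, so they are
smooth. The pencil in (ii) is defined over $\Q$ and contains $\{F=0\}$, so
its members with transcendental $t$ are smooth too. Smooth surfaces of degree
$\ge5$ are of general type, and Theorem \ref{ghx} and Brody's theorem apply.
\qed

\medskip

We turn to Theorem \ref{crit}. Say that a real number $x$ is {\it near\/} the
base point $b$ if $|x-\de(b)|\le\de(b)/15$. No number is near two base points
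of different depths; for $d=5$, no number is near two distinct base points.
If $a$ has lower rank than $b$, then $\de(a)\le\ep\de(b)$.

Write $x_j=v(L_j)-\min_lv(w_l)\in[0,\infty]$, a continuous function on the
Berkovich space of $\PP^3$. At most three of the $x_j$ are positive at any
point, and on $G_t$ we have
\begin{equation}\label{sum}
\textstyle\sum_jx_j\ge T-\De,\qquad\text{where }T>160\De.
\end{equation}

\begin{lem}\label{branch}
A point of $G_t$ with $L_i=0$ and $x_m>\De$, $m\ne i$, has the same reduction
as a triple point $\{L_i=L_j=L_m=0\}$. For such a triple and a fourth index
$n$, put $(X,Y,Z)=(L_i,L_j,L_m)/L_n$. To each base point $a\in\ell_{im}$
belonging to the triple there corresponds an analytic function $a(Z)$ on the
disk $v(Z)>\De$, with
\begin{equation}\label{approx}
v(a(Z))=\de(a),\qquad v\bigl(a(Z)/a(0)-1\bigr)\ge v(Z)-\De,
\end{equation}
such that $X$ divides $\prod_a(Y-a(Z))$ on the part of $G_t$ where
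$v(X),v(Y)>0$ and $v(Z)>\De$.
\end{lem}

\begin{proof}
On $G_t$, $L_i$ divides $S$. In coordinates consisting of four of the forms,
including $L_i$ and $L_m$, replace the coordinate $L_m$ of the given point by
0. This gives a point of $\ell_{im}$ with the same reduction and with
$v(S)>0$. On a residue class of $\ell_{im}$ without base points, $v(S)$ is
the Gauss valuation of $S|_{\ell_{im}}$, which is $\le0$ by (H1). The first
assertion follows from (H2).

On the plane $X=0$ write $S/L_n^d=P_0(Y)+ZP_1(Y,Z)$. The constant term of
$P_0$ is a unit, and the coefficients of $ZP_1$, as a polynomial in $Y$, have
valuation $\ge v(Z)-\De>0$. Adding $ZP_1$ therefore leaves the descending
part of the Newton polygon unchanged. The roots of positive valuation remain
simple, with the distinct valuations $\de(a)$, and are analytic functions
$a(Z)$ by Weierstrass preparation. This proves the divisibility. Finally, for
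$v(Y)>0$ we have
\begin{equation}\label{P0}
v(P_0(Y))=\textstyle\sum_av\bigl(1-Y/a(0)\bigr).
\end{equation}
At $Y=a(Z)$ this sum is $\ge v(Z)-\De$, and the term of the other base point,
if there is one, is $\le0$. This gives (\ref{approx}).
\end{proof}

We call $Y=a(Z)$ the {\it branch\/} of $a$.

Let $f:C\to G_t$ be non-constant, with $C$ of genus $\le1$. We use the
structure theory of $C^{\rm an}$ \cite{Be,BPR} and omit $f$ when pulling back
functions. No double line lies in $G_t$, so at most one $L_j$ vanishes
identically on $C$.

Call $\xi\in C^{\rm an}$ {\it visible\/} if the reduction of $f(\xi)$ is not
a closed point. Such a point is mapped to the Gauss point by a non-constant
ratio of coordinates. Hence the visible points are of type 2 and finite in
number. A connected set without visible points maps into a single residue
class of $\PP^3$; in particular, visible points exist. An open disk in
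$C^{\rm an}$ without visible points will be called {\it quiet}. The next
lemma is our form of non-percolation.

\begin{lem}\label{disk}
Let $B$ be a quiet disk with boundary point $\xi$. Suppose that
$x_m(\xi)>\De$, that the other $x_j(\xi)$ are finite, and that some form
other than $L_m$ has a zero in $B$. Then $f(B)$ reduces to a triple point.
Its triple can be written $\{i,j,m\}$ so that $L_j$ has zeros in $B$, all on
the branch of one base point $b\in\ell_{jm}$, and
$$(1-2\ep)\de(b)\le x_i(\xi)\le\de(b).$$
If $L_i$ has no zero in $B$, then $x_i(\xi)=\de(b)$. If it has one, then
$x_j(\xi)\le\ep\de(b)$.
\end{lem}

We call $b$ the {\it leading point\/} of $B$. Note that $x_i(\xi)$ is near
$b$.

\begin{proof}
By the maximum principle each $x_j$ is $\ge x_j(\xi)$ on $B$, so Lemma
\ref{branch} applies. We use its coordinates. If only one of $X,Y$ has zeros,
we let it be $Y$. Then $v(X)$ is constant on $B$, and the assertions follow.

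If both have zeros, name the indices so that the rank $r$ of $\ell_{jm}$
exceeds that of $\ell_{im}$. Put $h=6N^{r-1}$. Let $b$ be the deepest base
point whose branch contains a zero $s_0\in B$ of $Y$, so that
$v(X(s_0))=\de(b)$ and $h\le\ep\de(b)$. Let a closed disk about $s_0$ grow to
fill $B$. As functions of the logarithm of its radius, the Gauss valuations
of $X$ and $Y$ decrease at the rates $\mu_X$ and $\mu_Y\ge1$, their numbers
of zeros in the disk.

By (\ref{approx}) each function $Y-a(Z)$ has at most $\mu_Y$ zeros in the
disk, so $\mu_X\le2\mu_Y$. Moreover, as soon as $\mu_X>0$ the Gauss valuation
of $Y$ lies in $[0,h]$. Thus $x_j(\xi)\le h$, and the valuation of $X$ drops
by at most $2h$ in total. Hence $x_i(\xi)\ge\de(b)-2h>\de(b)-N^r$, which also
excludes zeros of $Y$ on a branch of smaller depth.
\end{proof}

At a visible point $\xi$, the map $f$ reduces to a non-constant map $\wt f$
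of the residue curve. The degree of $\wt f^*\mathcal O(1)$ is the
{\it degree of $\xi$}.

\begin{prop}\label{types}
We have $d=5$, the curve $C$ is a Tate curve, and all visible points lie on
its skeleton. For each visible point $\xi$, of degree $e$, the five indices
can be named $i,j,k,l,m$ so that $x_m(\xi)>\De$ and one of the following
holds. Here $s$ is a coordinate on the residue curve, with $s=0,\infty$
corresponding to the two directions along the skeleton.
\begin{itemize}
\item[(P)] Only $x_m$ is positive at $\xi$. The reductions of $L_i,L_k$ are
constant multiples of $s^e$, and those of $L_j,L_l$ are constants.
\item[(L)] Only $x_i$ and $x_m$ are positive at $\xi$. The reduction of
$L_l/L_k$ is a constant multiple of $s^e$. There is a base point
$b\in\ell_{jm}$ belonging to $\{i,j,m\}$ with
$(1-2\ep)\de(b)\le x_i(\xi)\le\de(b)$, whose branch contains all zeros of
$L_j$ in the disks attached at $\xi$.
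\end{itemize}
\end{prop}

\begin{proof}
There is a set $\Ga\subset C^{\rm an}$ whose complement is a disjoint union
of open disks: a circle for a Tate curve, and a point of type 2 otherwise. If
some visible point lies outside $\Ga$, choose one bounding a minimal closed
disk; all directions at this point but one are quiet disks. Otherwise, at
each visible point, all directions not along $\Ga$ are quiet disks. In either
case call the excepted directions {\it ports}, and regard them as points of
the residue curve. There are at most two. For the first assertion it suffices
to show that $d=5$ and that there are exactly two.

Choose $m$ with $x_m(\xi)$ maximal; by (\ref{sum}) it exceeds $\De$. Since
$\wt f$ is non-constant, at most two of the $x_j(\xi)$ are positive. A zero
of a non-zero reduced form $\wt L_j$ outside the ports gives a zero of $L_j$
in the corresponding quiet disk.

Suppose that only $x_m$ is positive. By Lemma \ref{disk}, the other $d-1$
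reduced forms vanish only at the ports. Each has a zero, and at most two
vanish at any port. So $d=5$, there are two ports, and (P) holds.

Suppose that $x_i$ is positive too. Then $\wt f$ maps onto the reduction of
$\ell_{im}$, which contains $d-2$ triple points. If the one cut out by $L_j$
has a preimage outside the ports, then by Lemma \ref{disk}, $x_i(\xi)$ is
near a base point of $\ell_{jm}$. This can happen for only one $j$. The
preimages of the remaining $d-3$ triple points consist of ports. So again
$d=5$, there are two ports, and (L) holds.
\end{proof}

This proves Theorem \ref{crit} for $d\ge6$.

\section{Deformation of five planes}\label{five}

Now let $d=5$ and let $C$ be a Tate curve. After multiplying the $L_j$ by
units we have $\sum L_j=0$. Pull $f$ back to the multiplicative group, with
coordinate $s$. The forms $L_j$ become everywhere convergent Laurent series.

Let $e$ be the {\it largest\/} degree of a visible point. We write $v_\tau$
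for the Gauss valuation on the circle $v(s)=\tau/e$, and arrange that
$\tau=0$ is a visible point $\xi_0$ of degree $e$. For a non-zero analytic
function $P$ on such a circle, $\deg P$ is its number of zeros there, and
$\wt P$ is its reduction after rescaling $P$ and $s$ to have valuation 0.
This is a Laurent polynomial in $s$ with $\deg P$ non-zero roots. For $P$
analytic on an annulus, $v_\tau(P)$ is concave and piecewise linear, and its
slope drops by $(\deg P)/e$ at each circle.

\begin{lem}\label{div}
Let $P,Q$ be non-zero analytic functions on a circle, with $\deg P>0$. Let
$b$ and the elements of a set $\mathcal A$ be functions of the form $c(1+u)$
with $c\in K^*$ and $v(u)>0$. Suppose that $\mathcal A$ has at most two
elements, whose valuations are distinct and exceed $v(P)$. If
$$P\mid Q-b\qquad\text{and}\qquad Q\mid\prod_{a\in\mathcal A}(P-a),$$
then $Q=U\prod_{a\in\mathcal A'}(1-P/a)$, where
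$\mathcal A'\subset\mathcal A$, the function $U$ has no zeros, and
$P\mid U-b$. Moreover $v(U)=v(b)$, and $\wt P$ divides $\wt{(U/b)}-1$.
\end{lem}

\begin{proof}
Write $Q=b+PW$, and suppose that $Q$ has a zero. It lies over a root of
$\wt P$. This forces $v(PW)<v(b)$, since otherwise $Q/b$ would reduce to 1 at
every root of $\wt P$. So $\deg Q=\deg P+\deg W$.

The zeros of $Q$ lying on $P=a$ are, with multiplicity, zeros of
$Q-(P-a)W=b+aW$. There are at most $\deg W$ of them unless $v(aW)=v(b)$, and
this equality holds for at most one $a$. Hence some $a$ accounts for at least
$\deg P=\deg(P-a)$ zeros, and $P-a$ divides $Q$. Replace $Q$ by $Q/(1-P/a)$,
remove $a$ from $\mathcal A$, and repeat. This yields $U$. Evaluation at a
zero of $P$ gives $v(U)=v(b)$, and reducing $P\mid U/b-1$ gives the last
assertion.
\end{proof}

The open annulus between $\xi_0$ and the next visible point in either
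direction will be called a {\it side}. To study one side, we reverse $\tau$
if necessary so that it is $0<\tau<\tau_*$. It maps to the residue class of a
triple point. Call its triple $\{i,k,m\}$, with $m$ (and $i$, in type (L)) as
in Proposition \ref{types} for $\xi_0$. Let $A$ be either of the other two
forms, and put
$$(X,Y,Z)=(L_i,L_k,L_m)/A,\qquad(x,y,z)=(x_i,x_k,x_m).$$
Then $x,y,z$ are the valuations of $X,Y,Z$. They are concave on $[0,\tau_*]$
and positive in its interior; we allow $z\equiv\infty$. The path $(x,y)$
starts at $(D,0)$ with slopes $(\sigma,1)$. In type (P), $D=0$ and
$\sigma=1$. In type (L), $D$ is near $b$. All zeros on a circle lie in quiet
disks, so Lemma \ref{disk} tells us where the slopes can change. We need
three more facts.

\medskip\noindent(A) {\it At $\tau_*$ one or two of $x,y,z$ vanish, and any
that does has all its slopes $\ge-1$. If only one vanishes, the smaller of
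the other two is near a base point $b'$. This point lies on none of
$\ell_{ik},\ell_{im},\ell_{km}$, and its triple contains the indices of the
two non-vanishing functions.}

This follows from Proposition \ref{types} at $\tau_*$, concavity, and the
maximality of $e$.

\medskip\noindent(B) {\it Suppose that on $(\tau',\tau_*)$ we have $z>\De$,
that $x$ is non-increasing with $x(\tau_*)=0$, and that $x$ equals the depth
of a base point of $\ell_{km}$ only at isolated times. Then the slope of $y$
drops by at most 2 on $(\tau',\tau_*)$. The same holds with $i,k,m$
permuted.}

Indeed, $Y$ divides a product of at most two functions $X-c(Z)$. Their
valuations $\min(x,\de(c))$ have slopes in $[-1,0]$ by (A).

\medskip\noindent(C) {\it If $y,z>\De$ and $x$ is not the depth of a base
point of $\ell_{km}$, then
$$x+y+z=T+\textstyle\sum_c\min(0,x-\de(c)),$$
where $c$ runs over the base points of $\ell_{km}$ belonging to
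$\{i,k,m\}$.}

Indeed, the sum over $c$ is $v_\tau(S/A^5)$, by (H1) and (\ref{P0}).

\begin{lem}\label{descent}
Let $\xi_0$ be of type {\rm(L)}, and put $\de=\de(b)$. There is no
$\tau\in[0,\tau_*)$ at which $(1-2\ep)\de\le x\le(1+\ep)\de$, $y\le\ep\de$,
and the right slopes satisfy $x'\le-1$, $y'=1$.
\end{lem}

\begin{proof}
Suppose there is, and let $h$ be the value of $x$ there. The side ends within
time $h$, so from now on $x,y\le2\de$, and $z>\De$ by (\ref{sum}). The
leading point of a disk containing a zero of $Y$ lies on $\ell_{im}$ or
$\ell_{km}$, and $x$ or $y$ is near it. It therefore has lower rank than $b$.
In either case Lemma \ref{disk} gives $x\le\ep\de$ at such a disk.

So $y'=1$ until $x$ reaches $\ep\de$. By concavity of $x$, the time remaining
after that is shorter than the time already spent. By (A), $y$ cannot vanish
at $\tau_*$. Hence $x$ alone vanishes, and $x'\equiv-1$. By (B) we have
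$y'\ge-1$, so $h-2\ep\de\le y(\tau_*)\le h+\ep\de$. Thus $y(\tau_*)$ is near
$b$. This contradicts (A), because the triple of $b$ does not contain $k$.
\end{proof}

\begin{lem}\label{start}
Let $\xi_0$ be of type {\rm(L)}. After exchanging $k$ and $l$ if necessary,
one of the following holds on the circle $\tau=0$:
\begin{itemize}
\item[(L0)] $L_i=UL_k$, and the initial slopes are $(1,1)$ on the side of
$\{i,k,m\}$ and $(0,1)$ on the side of $\{i,l,m\}$;
\item[(L1)] $L_i=U(L_k-L_j/a)$ for a base point $a\in\ell_{im}$ belonging to
$\{i,j,m\}$, and the initial slopes are $(0,1)$ on both sides.
\end{itemize}
Here $a,b$ stand for the branch functions in the chart with denominator
$L_k$, and $U$ is a function without zeros such that $v(U/b-1)>0$ and
$L_j\mid U-b$.
\end{lem}

\begin{proof}
Normalize $s$ so that $-L_l/L_k$ reduces to $s^e$. Then $P=L_j/L_k$ reduces
to $s^e-1$. By Lemma \ref{branch} and Proposition \ref{types}, Lemma
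\ref{div} applies to $P$ and $Q=L_i/L_k$. The monomial $\wt{(U/b)}$ is
congruent to 1 modulo $s^e-1$, so it equals $s^{\nu e}$ with $\nu$ an
integer. With $n=\#\mathcal A'$, the reduction $\wt Q$ is a constant multiple
of $s^{\nu e}(s^e-1)^n$. The initial slopes of $x_i$ on the two sides are
therefore the integers $\nu$ and $1-n-\nu$. Both are $\ge0$ by Lemma
\ref{descent}. So $n\le1$, and after a possible exchange of $k$ and $l$ we
have $\nu=0$.
\end{proof}

Thus every side starts with slopes $(0,1)$ or $(1,1)$. Say that $X$ has a
{\it bend of size\/} $\theta\in(0,1]$ at a circle if $\deg X=\theta e$ there
and $\wt X$ divides a binomial $s^e-c$, $c\ne0$.

\begin{prop}\label{side}
On each side, after exchanging the roles of $i$ and $k$ if necessary when the
initial slopes are $(1,1)$, there is a time $\tau_1\in(0,\tau_*)$,
$\tau_1\le T$, at which $X$ has a bend of size $\theta<1$. One of the
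following holds.
\begin{itemize}
\item[(a)] The initial slopes are $(0,1)$, and $X$ has no zeros on
$(0,\tau_1)$.
\item[(b)] The initial slopes are $(1,1)$, $X$ has no zeros on $(0,\tau_1)$,
and $Y$ has none on $(0,\tau_1]$.
\item[(c)] The initial slopes are $(1,1)$, and there are $\tau_0\in(0,\tau_1)$
and a base point $a\in\ell_{im}$ such that $Y$ has no zeros on $(0,\tau_0]$,
$y(\tau_0)=\de(a)$, and $y>\de(a)$ on $(\tau_0,\tau_1]$. The zeros of $X$ on
$(0,\tau_1)$ are exactly the $e$ zeros of $Y-a(Z)$ on the circle $\tau_0$.
\end{itemize}
If $\theta=\frac12$, then $\tau_1$ is near a base point belonging to the
triple of the side.
\end{prop}

\begin{proof}
{\it Step 1: slopes $(1,1)$.} Here $x=y+D$ until $X$ or $Y$ has a zero.
Suppose that neither has one while $y\le\De$. By Lemma \ref{disk} neither has
one as long as $z>\De$, and (C) shows that $z$ acquires the slope $-2$. When
$z=\De$, both $x$ and $y$ are at least $T/2-\De$, and the side ends within
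time $\De/2$. By (A) none of $x,y,z$ can then vanish at $\tau_*$, which is
absurd.

So there is a first circle $\tau_0$ with a zero of $X$ or $Y$, and
$y(\tau_0)\le\de$ for some depth $\de\le\De$. We claim that only one of $X,Y$
has zeros on it. If both vanish in one disk, Lemma \ref{disk} and $x\ge y$
show that its leading point $c$ lies on $\ell_{km}$, with
$(1-2\ep)\de(c)\le x\le\de(c)$ and $y\le\ep\de(c)$. If they vanish only in
different disks, then $x$ and $y$ are depths on $\ell_{km}$ and $\ell_{im}$,
and the same inequalities hold. In both cases $D=x-y$ is near a point of
$\ell_{km}$. But $D$ is 0 or near $b\in\ell_{jm}$, which proves the claim.

Name the indices so that $X$ has zeros. They lie on the branch of one point
$a\in\ell_{im}$, and $y(\tau_0)=\de(a)$. Since $Y$ has slope 1 and no zeros,
$X$ has a bend. The time $\tau_0$ is $\de(a)$ or $\de(a)-D$. If it is not
$\de(a)$, then $\de(a)>D>0$, so $a$ has higher rank than $b$. Thus $\tau_0$
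is near $a$. If the bend has size $<1$, we are in case (b). Otherwise the
slopes become $(0,1)$ and we continue with Step 2.

\smallskip
{\it Step 2: slopes $(0,1)$.} We are at $\tau=0$ or just after $\tau_0$, and
$x$ has a constant value $h$, equal to $D$ or to $\de(a)\pm D$. In all cases
$$(1-2\ep)\de(g)\le h\le(1+\ep)\de(g)$$
for a base point $g$ of one of two kinds. Either $g=b$ and the indices have
not been exchanged, or $g=a\in\ell_{im}$. In particular $h$ is near no point
of $\ell_{km}$, and (A) implies:
\begin{equation}\label{noend}
\text{the side cannot end with $z=0$, $y>\De$ and $x$ near $g$.}
\end{equation}

If $X$ or $Y$ has a further zero while $y\le\De$, let $\tau_1$ be the first
such circle, put $(W,w)=(Y,y)$, and call $\tau_1$ {\it early}. Otherwise they
have no further zeros while $z>\De$. By (C), $z$ is then finite and descends
to $\De$ with slope $-1$, and $\tau+z\le y+z\le T$ during the descent. From
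then on $y>\De$ by (\ref{sum}), and we apply Lemma \ref{disk} with $k$ in
place of $m$. By (\ref{noend}), $X$ or $Z$ has a zero before the side ends.
Let $\tau_1\le T$ be the first such circle, put $(W,w)=(Z,z)$, and call
$\tau_1$ {\it late}.

In either case the leading points on the circle $\tau_1$ are not on
$\ell_{km}$. They therefore all equal the unique base point $a_1$ near
$w(\tau_1)$. It lies on $\ell_{im}$ in the early case and on $\ell_{ik}$ in
the late case. Thus $X$ has zeros, all on the branch of $a_1$.

Apply Lemma \ref{div} to $P=X$ and $Q=W$, taking for $\mathcal A$ the branch
functions of the points of $\ell_{km}$ in our triple of depth $>h$. (Those of
smaller depth contribute no zeros.) Just before $\tau_1$ the valuation of $X$
has slope 0, and that of $W$ has slope $\pm1$. Hence $\wt U$ is a monomial of
degree $\pm e$, and $X$ has a bend. Let $\theta$ be its size.

\smallskip
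{\it Step 3: $\theta<1$, and $\theta<\frac12$ if $\tau_1$ is late.} Suppose
that $\theta\ge\frac12$. The side then ends within time $2h$, and the
function other than $x,w$ stays above $\De$ by (\ref{sum}). There are four
cases.

(1) {\it $a_1$ has higher rank than $g$.} By (A) if $w(\tau_*)=0$, and by (B)
if $x(\tau_*)=0$, we have $|w'|\le3$ after $\tau_1$. Since
$h\le(1+\ep)\ep\de(a_1)$, we get $|w(\tau_*)-\de(a_1)|\le9\ep\de(a_1)$. So
$x$ alone vanishes and $w(\tau_*)$ is near $a_1$, contrary to (A).

(2) {\it $a_1$ has lower rank than $g$, and $\tau_1$ is late.} Since
$z\le\ep\de(g)$ and $z'\le-1$, the side ends within time $\ep\de(g)$. By (A),
$x$ cannot vanish, so $z$ does. Then (B), with $z$ as the decreasing
function, gives $x'\ge-2$. Thus $x(\tau_*)$ is near $g$, contrary to
(\ref{noend}).

(3) {\it $a_1$ has lower rank than $g$, and $\tau_1$ is early.} Then
$g\notin\ell_{im}$, so $g=b$. As $x>\ep\de(a_1)$, Lemma \ref{disk} shows that
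$Y$ has no zero on the circle $\tau_1$. Lemma \ref{descent} now excludes
$\theta=1$.

(4) {\it $a_1$ and $g$ have the same rank $r$.} Then $g=a$, $\tau_1$ is
early, and $\de(a_1)\ge\de(g)+N^r$. If $\theta=1$, the side ends within time
$h$, and $|y'|\le1$ by (A) or (B). Hence
$$N^r/2\le(1-2\ep)\de(a_1)-h\le y(\tau_*)\le13N^r.$$
Such a number can be near only base points of rank $r$. These lie on
$\ell_{im}$, contrary to (A).

We have obtained (a) or (c). If $\theta=\frac12$, then $\tau_1$ is early. It
equals $y(\tau_1)$, or else $y(\tau_1)-D$ with $D\le\ep\de(a_1)$. So it is
near $a_1$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{crit} for $d=5$.}
We now use both sides, restoring the original orientation. Let
$\tau_-<0<\tau_+$ be the two circles called $\tau_1$ in Proposition
\ref{side}, and let $\theta_\pm$ be the sizes of the bends there. Let
$P_\pm,Q_\pm$ be the forms which are the numerators of $X,Y$. Put
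$a_\pm=a(0)$ in case (c) and $a_\pm=0$ in case (b).

\smallskip
{\it The auxiliary forms.} We define linear forms
$\La_\pm=\al_\pm P_\pm+\La'_\pm$ with $\al_\pm\in K^*$. They are equations of
the line in $\{L_m=0\}$ which $f$ follows between $\tau_-$ and $\tau_+$.

In type (P), take $A=P_\mp$ on the side $\pm$, and put
$$\La_\pm=(1+a_\mp)P_\pm+(Q_\pm-a_\pm P_\mp).$$
Then $\La_++\La_-=-L_m$.

In type (L), take $A=L_j$ on both sides. With the indices and the chart of
Lemma \ref{start}, put
$$\La_+=\La_-=\La=L_i-b(0)L_k+\gamma L_j.$$
In case (L1) let $\gamma=b(0)/a(0)$, with $a$ as in that lemma. In case (L0),
call the side of $\{i,k,m\}$ the side $+$. Let $\gamma=b(0)a_+$ if $P_+=L_i$,
and $\gamma=-a_+$ if $P_+=L_k$; either way $v(\gamma)>\de(b)$. We let
$\al_\pm$ be the coefficient of $P_\pm$ in the displayed expression for
$\La$.

In all cases the following two properties hold.
\begin{itemize}
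\item $v_0(\La_\pm)>v_0(\al_\pm P_\pm)$. In type (L) this follows from Lemma
\ref{start}. In type (P) it holds because $\sum L_j=0$ forces the reductions
of $P_\pm$ and $Q_\pm$ to cancel.
\item In cases (b) and (c), $\La'_\pm$ is a non-zero multiple of
$Q_\pm-a_\pm A$. In case (a), it has no zeros on the side.
\end{itemize}
Define
$$\psi(\tau)=v_\tau\bigl(\La_\pm/(\al_\pm P_\pm)\bigr)
\qquad\text{for $\tau$ between 0 and $\tau_\pm$.}$$

{\it The slopes of $\psi$ at the ends.} Fix a side and drop the sign. The
function $\Phi=-\al P/\La'$ reduces to 1 for $\tau$ close to 0. It has no
zeros or poles before $\tau_1$, except possibly on the circle $\tau_0$ in
case (c). There the reductions of its numerator and denominator have the same
non-zero roots, with multiplicity. So $\Phi$ has valuation 0 and reduction 1
all the way up to $\tau_1$.

On the circle $\tau_1$ it has no poles. Orient $s$ so that $|s|<1$ points
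towards $\xi_0$. Then $\wt\Phi=1+\beta s^\nu+\cdots$, with $\beta\ne0$, is a
polynomial of degree $\theta e$ dividing a binomial $1-cs^e$. Since $\nu<e$,
the complementary factor is $1-\beta s^\nu+\cdots$, and it has degree
$(1-\theta)e$. Hence $\nu/e\le\min(\theta,1-\theta)$. As
$\psi=v_\tau(\Phi-1)$, we obtain for the one-sided slopes
\begin{equation}\label{ends}
\psi(\tau_\pm)=0,\qquad
|\psi'(\tau_\pm)|\le\min(\theta_\pm,1-\theta_\pm)\le\tfrac12.
\end{equation}

\medskip\noindent{\it Claim: The function $\psi_1=\min(\psi,3T/4)$ is well
defined and concave on $[\tau_-,\tau_+]$. If $\psi_1(0)<3T/4$, its slope
drops by at least 1 at $\tau=0$.}

\medskip\noindent{\it Proof of the claim:\/} Away from 0 and the circles
$\tau_0$, $\psi$ is the valuation of an analytic function. On these
exceptional circles $z\ge T-4\De$. It suffices to examine them when
$\psi<T-5\De$ there, since otherwise $\psi_1$ is locally constant. By
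(\ref{approx}), we may then replace $a(0)$ and $b(0)$ in $\La$ by the branch
functions, on that circle, without changing $\wt\La$.

At $\tau_0$ the modified form is divisible by $P$. So $\deg\La\ge\deg P$, and
$\psi$ is concave there.

In type (L), we have $\psi=v_\tau(\La/L_i)$ for $\tau$ close to 0. By Lemma
\ref{start}, the modified form is $(U-b)L_k+\gamma L_j$ in case (L0) and
$(U-b)(L_k-L_j/a)$ in case (L1). In both cases it is divisible by $L_iL_j$ on
the circle. So $\deg\La\ge\deg L_i+e$, and the slope drops by at least 1.

In type (P), the term $L_m$ in $\La_++\La_-=-L_m$ is negligible at $\tau=0$,
so the two definitions of $\psi_1(0)$ agree. For $\tau$ close to 0,
$$\psi=v_\tau(\La_+)-\max\bigl(v_\tau(P_+),v_\tau(P_-)\bigr).$$
The two functions inside the maximum are linear and their difference is
$\tau$. Again the slope drops by at least 1. This proves the claim.

\medskip
By concavity and (\ref{ends}), $\psi_1(0)\le\tau_+/2\le T/2$. So the slope of
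$\psi_1$ drops by at least 1 at 0, while by (\ref{ends}) its total drop is at
most 1. It follows that $\theta_+=\theta_-=\frac12$, and that $\psi_1$ has
slope $\frac12$ on $[\tau_-,0]$ and $-\frac12$ on $[0,\tau_+]$. Therefore
$\tau_+=|\tau_-|$. By Proposition \ref{side} this number is near a base point
belonging to the triple of each side. The two triples are different, and no
number is near two distinct base points. This contradiction completes the
proof of Theorem \ref{crit}, and with it that of Theorem \ref{main}. \qed

\begin{rmk}
Theorem \ref{crit} holds in every characteristic. Replacing $p$ by an
indeterminate $\pi$ in the $R_r$, taking $S_1=0$ in (\ref{S0}) and
$t=\pi^{T_0}$, we get explicit surfaces of each degree $d\ge5$ over
$\mathbb F_p(\pi)$, $p\ge d$, with no rational or elliptic curves over the
algebraic closure. We have not tried to minimize the constants.
\end{rmk}

\section{Deformation of an arbitrary surface}\label{any}

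The deformation theorems of \cite{SZ} concern all sufficiently small complex
$t\ne0$. To obtain a statement of that form we use one more recent result,
which was not needed above. It is the geometric Lang theorem, in the form
stated in \cite[Theorem 3.4]{GL}: {\it a smooth complex projective variety of
general type has a non-empty Zariski open subset such that every subvariety
meeting it is of general type.}

\begin{cor}
Let $F_0$ be any complex form of degree $d\ge5$, and let $F$ be the form of
Theorem \ref{main}. Then $X_t=\{F_0+tF=0\}$ is smooth and hyperbolic for all
but finitely many $t\in\C$.
\end{cor}

\begin{proof}
The generic member is smooth because $\{F=0\}$ is. Extend the $p$-adic
valuation to $\C(t)$, with $v(t)$ so negative that the coefficients of
$t^{-1}F_0$ have valuation $>T_0$. The generic member is then of the form
treated in (\ref{S0}). By Theorem \ref{crit}, the geometric generic fiber of
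the pencil contains no curve of genus $\le1$.

Pull the pencil back to a curve $B$ of genus $\ge2$, and take a smooth
projective compactification $V\to B$ of the family of smooth fibers. By
\cite{Ko}, $V$ is of general type. So its rational and elliptic curves lie in
a proper closed subset $V'$. Over all but finitely many points of $B$, the
fiber of $V'$ has dimension $\le1$, and its one-dimensional components have
the same geometric genera as those of the geometric generic fiber. These
genera are $\ge2$. Theorem \ref{ghx} finishes the proof.
\end{proof}

In particular this applies to every union of at least five planes and to the
singular abelian octics of \cite{SZ}, with one explicit direction of
deformation in each degree.

\begin{thebibliography}{GHX2}

\bibitem[BPR]{BPR} M. Baker, S. Payne and J. Rabinoff, On the structure of
non-archimedean analytic curves, Contemp. Math. 605 (2013), 93--121.

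\bibitem[Be]{Be} V. Berkovich, {\it Spectral theory and analytic geometry
over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[Br]{Br} R. Brody, Compact manifolds and hyperbolicity, Trans. Amer.
Math. Soc. 235 (1978), 213--219.

\bibitem[Ch]{Ch} W. Cherry, Non-Archimedean analytic curves in abelian
varieties, Math. Ann. 300 (1994), 393--404.

\bibitem[CZ]{CZ} C. Ciliberto and M. Zaidenberg, Scrolls and hyperbolicity,
Internat. J. Math. 24 (2013), 1350026.

\bibitem[DE]{DE} J.-P. Demailly and J. El Goul, Hyperbolicity of generic
surfaces of high degree in projective 3-space, Amer. J. Math. 122 (2000),
515--546.

\bibitem[Du]{Du} J. Duval, Une sextique hyperbolique dans $\PP^3(\C)$, Math.
Ann. 330 (2004), 473--476.

\bibitem[Fu]{Fu} H. Fujimoto, A family of hyperbolic hypersurfaces in the
complex projective space, Complex Variables Theory Appl. 43 (2001), 273--283.

\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, Mirror symmetry for log
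Calabi--Yau surfaces I, Publ. Math. IH\'ES 122 (2015), 65--168.

\bibitem[GHX]{GHX} B. Guo, L. Hou and S.-Y. Xie, Entire curves on surfaces of
log general type, preprint (2026), arXiv:2612.24584.

\bibitem[GHX2]{GHX2} B. Guo, L. Hou and S.-Y. Xie, Kobayashi hyperbolicity
conjecture, preprint (2026), arXiv:2612.13488.

\bibitem[GL]{GL} {\it A new stable field}, preprint (2026), arXiv:2612.31953.

\bibitem[Ko]{Ko} J. Koll\'ar, Subadditivity of the Kodaira dimension: fibers
of general type, Adv. Stud. Pure Math. 10 (1987), 361--398.

\bibitem[MQ]{MQ} M. McQuillan, Holomorphic curves on hyperplane sections of
3-folds, Geom. Funct. Anal. 9 (1999), 370--392.

\bibitem[Pa]{Pa} M. P\u aun, Vector fields on the total space of
hypersurfaces in the projective space and hyperbolicity, Math. Ann. 340
(2008), 875--892.

\bibitem[SZ]{SZ} B. Shiffman and M. Zaidenberg, Constructing low degree
hyperbolic surfaces in $\PP^3$, arXiv:math/0202266.

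\bibitem[XZ]{XZ} S.-Y. Xie and S. Zhao, Kobayashi hyperbolicity of general
surfaces via the Poincar\'e problem, preprint (2026), arXiv:2609.06644.

\bibitem[Xu]{Xu} G. Xu, Subvarieties of general hypersurfaces in projective
space, J. Differential Geom. 39 (1994), 139--172.

\end{thebibliography}

\end{document}
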